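\documentclass[12pt]{article}
\usepackage{tikz}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\len}{len}

\title{Euclidean Instances Decide the $4/3$-Conjecture\\ for the Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the $4/3$-Conjecture, a shortest tour of a metric Traveling Salesman instance is at most $4/3$ times as long as an optimum solution of the subtour LP.
We prove that this conjecture is equivalent to its special case for points in three-dimensional Euclidean space.
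We also prove that it holds for points in the Euclidean plane if and only if it holds for all edge-weighted planar graphs.
Both results remain true for every other norm.
The proof uses thin point sets with integrality ratio close to $4/3$ to carry the vertices of an arbitrary instance through space.
The reduction is polynomial: an efficient algorithm that achieves $4/3$ times the LP value in $\R^3$ yields a $(4/3+\eps)$-approximation for all metrics.
\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; Euclidean TSP, integrality ratio, subtour LP, planar graphs}

\section{Introduction}

In the traveling salesman problem (TSP) we are given a set $V$ of $n\ge 3$ vertices with positive symmetric distances $c$, and we look for a shortest cyclic order of $V$, called a \emph{tour}.
In the \textsc{Metric TSP} the distances obey the triangle inequality.
Christofides' algorithm~\cite{Chr} approximates this problem within a factor of $3/2$, and Karlin, Klein, and Oveis Gharan~\cite{KKO1} have lowered the factor by about $10^{-36}$.
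There is no approximation scheme unless $P=NP$~\cite{KLS}.
In the \textsc{Euclidean TSP} the vertices are points of $\R^d$ with the $l_2$ distance. For every fixed $d$ this case does have an approximation scheme~\cite{Aro}.

The standard lower bound on the length of a tour is the \emph{subtour LP}~\cite{DFJ}. It has a variable $x_e$ for each pair $e$ of vertices. Writing $\delta(S)$ for the set of pairs with exactly one vertex in $S$, it reads
\begin{align*}
\min\ c(x)&:=\sum\nolimits_{e} c(e)x_e\\
x(\delta(\{v\})) &=2 && \text{for all } v\in V\\
x(\delta(S)) &\ge 2 && \text{for all } \emptyset\ne S\subsetneq V\\
x&\ge 0.
\end{align*}
For an instance $I$ let $\LP(I)$ be the value of this LP and $\OPT(I)$ the length of a shortest tour.
The quotient $\OPT(I)/\LP(I)$ is the \emph{integrality ratio} of $I$, and the integrality ratio of a class of instances is the supremum over the class.

For the \textsc{Metric TSP} the integrality ratio is at least $4/3$, and the \emph{$4/3$-Conjecture} asserts that this is the true value~\cite{Wil}.
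Wolsey's upper bound of $3/2$~\cite{Wol} has been improved only by minute amounts~\cite{KKO2,GKL}.
Carr and Vempala~\cite{CV} and Boyd and Carr~\cite{BC} have shown that it suffices to prove the conjecture for certain LP solutions with cubic support. Their reductions restrict the LP solution but leave the distances arbitrary.

For points in the Euclidean plane the lower bound of $4/3$ is due to Hougardy~\cite{Hou}.
Hougardy and Zhong~\cite{HZ} obtained it again with their tetrahedron instances, and suggested that new families with ratio tending to $4/3$ could help with the conjecture.
Zhong~\cite{Zho} found many more such families by subdividing plane $2$-edge-connected graphs densely.
He also found rectilinear instances in higher dimension that are as bad as any metric instance of the same size, provided that a conjecture on the structure of the worst instances holds.
The exact Euclidean ratio is unknown in every dimension $d\ge 2$.
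One might expect it to be easier to determine than the metric one. Apart from having an approximation scheme, Euclidean instances are a very special kind of metric: some $n$-point metrics need distortion $\Omega(\log n)$ in Euclidean space of any dimension~\cite{LLR}.
\medskip

\noindent\textbf{New results. }
We show that the Euclidean case contains the whole problem.
\emph{The $4/3$-Conjecture is true for the \textsc{Metric TSP} if and only if it is true for points in Euclidean $\R^3$} (Theorem~\ref{thm:space}).
For the plane we identify the exact combinatorial counterpart.
\emph{The integrality ratio of the \textsc{Euclidean TSP} in $\R^2$ is $4/3$ if and only if the conjecture is true for all planar graphs with arbitrary positive edge weights} (Theorem~\ref{thm:plane}).
The norm plays no role in either statement.
Thus the infinitely many versions of the conjecture, one for each dimension $d\ge2$ and each norm, collapse to two: the general one and the planar one.
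Moreover, the reduction to $\R^3$ has polynomial size and carries algorithms over from Euclidean to arbitrary metrics (Theorem~\ref{thm:algo}).

The idea is to study the difference $\OPT-\frac43\LP$ in place of the quotient.
For every line segment we construct a \emph{necklace}, a point set close to the segment on which the LP spends about three times and every tour about four times the length of the segment.
A necklace therefore contributes almost nothing to the difference, however long it is.
This lets us stretch each vertex of a given instance into a large star of necklaces, and these stars can be placed at exactly the distances we need.

A necklace is a densely subdivided plane graph, so it belongs to the type of instances in~\cite{HZ,Zho}. Its alternation of single and double links resembles the donut instances of Boyd and Seb\H{o}~\cite{BS}, and our lower bound is a packing of balls in the spirit of the moats of J\"unger and Pulleyblank~\cite{JP}.
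What we add is that the lower bound is local, so that it holds inside any larger instance, and the use of such instances for a reduction.

We do not settle the conjecture itself. We also do not show that the planar case implies the general one, or that the Euclidean and the metric ratio would be equal if both exceeded $4/3$.
\medskip

\noindent\textbf{Outline of the paper.}
Section~\ref{sec:necklace} defines the necklaces and bounds their contribution to the LP and to a tour.
In Section~\ref{sec:real} we build from them a geometric instance for a given metric instance and derive the two equivalences.
Section~\ref{sec:algo} deals with the size of the construction and with the consequences for algorithms.

\section{The Necklace Instances and Their Structural Properties}\label{sec:necklace}

In this section and the next, $X$ denotes $\R^d$ for some $d\ge2$ with an arbitrary norm $\|\cdot\|$. All lengths and distances refer to this norm.
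We regard a tour of a finite set $P\subset X$ as a closed polygon $\Gamma$.
For $U\subseteq X$ we write $\len(\Gamma,U)$ for the length that $\Gamma$ travels inside $U$, where parts traversed several times are counted with multiplicity.

We call a vector $x\ge0$ \emph{cut-feasible} if $x(\delta(S))\ge2$ for all $\emptyset\ne S\subsetneq V$.
The following result allows us to ignore the degree constraints.

\begin{lemma}[Cunningham, see~\cite{MMP}; Goemans and Bertsimas~\cite{GB}]\label{lem:pars}
For every metric instance $I$, the value $\LP(I)$ is the minimum of $c(x)$ over all cut-feasible vectors $x$. \qed
\end{lemma}

We also need a standard estimate for the distance between two rays.

\begin{lemma}\label{lem:rays}
If $a,b\in X$ are unit vectors and $s,t\ge\rho>0$, then $\|sa-tb\|\ge\frac{\rho}{2}\|a-b\|$.
\end{lemma}

\begin{proof}
Let $s\le t$. The triangle inequality gives both $\|sa-tb\|\ge t-s$ and $\|sa-tb\|\ge s\|a-b\|-(t-s)$. Add the two inequalities.
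\end{proof}

\subsection{Construction of the Necklace Instances \boldmath $N(\sigma,k)$}

Let $\sigma=[a,b]$ be a segment of length $L>0$ and let $k\ge4$ be an integer. Set
\[
h:=\frac{L}{2k},\qquad d_1:=\frac{b-a}{L}.
\]
Choose a unit vector $d_2$ such that
\begin{equation}\label{eq:orth}
\|d_2+td_1\|\ge1\quad\text{for all } t\in\R .
\end{equation}
To obtain one, take any vector outside the line $\R d_1$, subtract a closest point of this line, and normalize.

The \emph{junctions} are the points
\[
j_{i,l}:=a+h(i\,d_1+l\,d_2)\qquad\text{for } 0\le i\le 2k \text{ and } l\in\{0,1\}.
\]
They include $a$ and $b$. By~(\ref{eq:orth}) any two junctions have distance at least $h$. The $2(2k-1)$ junctions with $0<i<2k$ are called \emph{inner junctions}.

The junctions lie on the boundary of a parallelogram with corners $j_{0,0}$, $j_{2k,0}$, $j_{2k,1}$, $j_{0,1}$, and they divide this boundary into $4k+2$ segments of length~$h$.
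For each even $i<2k$ and each $l$ we add a \emph{detour}. It consists of the two segments that lead from $j_{i,l}$ to
\[
j_{i,l}+h\left(\tfrac12 d_1+\tfrac1k d_2\right)
\]
and from there to $j_{i+1,l}$. Each of these $4k$ segments has length between $h(\frac12-\frac1k)$ and $h(\frac12+\frac1k)\le h$.
The $8k+2$ segments together form the \emph{frame} (Figure~\ref{fig:frame}).

Finally, we cut each segment of the frame into $16k^3$ \emph{pieces} of equal length.
The \emph{necklace} $N(\sigma,k)$ is the set of endpoints of all pieces. It has $O(k^4)$ points. All of them lie in the open set
\[
U(\sigma,k):=\{y\in X:\dist(y,\sigma)<L/k\},
\]
because their distance from $\sigma$ is at most $h+h/k<2h=L/k$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
\foreach \i in {1,...,7} \foreach \l in {0,1} \fill[gray!30] (\i,\l) circle (0.25);
\draw[thick] (0,0) rectangle (8,1);
\foreach \i in {0,2,4,6} \foreach \l in {0,1}
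  \draw[thick] (\i,\l) -- (\i+0.5,\l+0.25) -- (\i+1,\l);
\foreach \i in {0,...,8} \foreach \l in {0,1} \fill (\i,\l) circle (0.045);
\node[below] at (0,-0.05) {$a$};
\node[below] at (8,-0.05) {$b$};
\end{tikzpicture}
\caption{The frame of $N(\sigma,4)$. The shaded balls around the inner junctions are used in Lemma~\ref{lem:ball}.}
\label{fig:frame}
\end{figure}

\begin{lemma}\label{lem:neckLP}
The vector with value $1$ on the two endpoints of each piece, and $0$ on all other pairs, is cut-feasible for $N(\sigma,k)$. Its cost is at most $3L+3L/k$.
\end{lemma}

\begin{proof}
The pieces form a cycle together with paths that start and end on this cycle. Such a graph is $2$-edge-connected. Its length is at most
\[
(4k+2)h+4k\cdot h\left(\tfrac12+\tfrac1k\right)=(6k+6)h=3L+3L/k. \qedhere
\]
\end{proof}

\subsection{The Length of a Tour Near a Necklace}

Three segments of the frame meet at each inner junction, whereas a closed curve crosses a sphere an even number of times. This forces every tour to pay for four segments there. Set
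\[
r:=h\left(\tfrac12-\tfrac1k\right)\ge h/4 .
\]

\begin{lemma}\label{lem:ball}
Let $\Gamma$ be a closed polygon in $X$ that passes through all points of $N(\sigma,k)$, and let $B$ be the open ball of radius $r$ around an inner junction $j$. Then
\[
\len(\Gamma,B)\ge 4r\left(1-\tfrac1k\right)^2 .
\]
\end{lemma}

\begin{proof}
We call the three segments of the frame that start at $j$ the \emph{legs}. Each leg has length at least $r$. The directions of the legs are $d_1$, $-d_1$, and a unit vector
\[
d_3=\frac{\pm\frac12 d_1+\frac1k d_2}{\|\pm\frac12 d_1+\frac1k d_2\|}.
\]
The denominator is at most~$1$, so by~(\ref{eq:orth}) the three directions have pairwise distances at least $1/k$.

Put $w:=r/(8k^2)$ and $\gamma:=2w/k\le w/2$. Consecutive points of the necklace on a leg have distance at most $h/(16k^3)\le r/(4k^3)=\gamma$.
By the \emph{radius} of a point we mean its distance from $j$. For an integer $i$ with $8k\le i<8k^2$ let $s:=iw$, and let $A\subset B$ be the shell of all points with radius strictly between $s$ and $s+w$. We claim that
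\begin{equation}\label{eq:shell}
\len(\Gamma,A)\ge 4w-2\gamma .
\end{equation}

The polygon passes through $j\notin A$, and the radius is a convex function on each of its edges. Hence the part of $\Gamma$ inside $A$ consists of finitely many \emph{arcs}, each with both ends at radius $s$ or $s+w$.
An arc is \emph{crossing} if it has one end of each kind.
A crossing arc has length at least $w$. Since $\Gamma$ is closed, the number of crossing arcs is even.

By Lemma~\ref{lem:rays}, two points of $A$ on different legs have distance at least $s/(2k)\ge4w$. If one arc contains two such points, then~(\ref{eq:shell}) holds. So assume that each arc meets at most one leg.

Consider a leg that is not met by a crossing arc. Each necklace point of this leg inside $A$ lies on an arc with both ends at radius $s$ or on an arc with both ends at radius $s+w$.
Let $s_1$ be the largest radius of a point of the first kind, with $s_1:=s$ if there is none. Let $s_2$ be the smallest radius of a point of the second kind, with $s_2:=s+w$ if there is none.
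No necklace point of the leg has a radius strictly between $s_1$ and $s_2$, and so $s_2-s_1\le\gamma$.
Therefore the arcs that meet this leg have total length at least
\[
2(s_1-s)+2(s+w-s_2)\ge 2w-2\gamma\ge w .
\]

In particular each of the three legs accounts for length at least $w$. If some leg is not met by a crossing arc, the total is at least $(2w-2\gamma)+2w$.
Otherwise there are at least three crossing arcs, hence at least four, and the total is at least $4w$. This proves~(\ref{eq:shell}).

The $8k^2(1-\frac1k)$ shells are pairwise disjoint, and $4w-2\gamma=4w(1-\frac1k)$. Summing over all shells gives the lemma.
\end{proof}

\begin{theorem}\label{thm:neck}
Every closed polygon $\Gamma$ in $X$ that passes through all points of $N(\sigma,k)$ satisfies
\[
\len\bigl(\Gamma,U(\sigma,k)\bigr)\ge 4L-18L/k .
\]
\end{theorem}

\begin{proof}
The balls of radius $r<h/2$ around the inner junctions are pairwise disjoint and contained in $U(\sigma,k)$. By Lemma~\ref{lem:ball} the length of $\Gamma$ in these balls is at least
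\[
2(2k-1)\cdot4r\left(1-\tfrac1k\right)^2
=4L\left(1-\tfrac1{2k}\right)\left(1-\tfrac2k\right)\left(1-\tfrac1k\right)^2
\ge4L\left(1-\tfrac{9}{2k}\right). \qedhere
\]
\end{proof}

Letting $k\to\infty$ in Lemma~\ref{lem:neckLP} and Theorem~\ref{thm:neck}, we see that the finite subsets of $X$ have integrality ratio at least $4/3$, whatever the norm.
What matters below is that Theorem~\ref{thm:neck} counts only length spent close to $\sigma$ and makes no assumption on the rest of the polygon.

\section{Geometric Realization of Metric Instances}\label{sec:real}

A \emph{drawing} of a simple graph $G=(V,E)$ in $X$ assigns distinct points $p_v$ to the vertices and the segment $[p_u,p_v]$ to each edge $\{u,v\}$. We require that an edge contains no vertex other than its ends, and that two edges meet at most in a common end.

Throughout the next two subsections we fix the following data:
\begin{itemize}
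\item a metric instance $I=(V,c)$, whose largest distance we denote by $D$,
\item a graph $G=(V,E)$ together with a drawing in $X$,
\item a cut-feasible vector $x$ that vanishes outside $E$, and a number $\eps>0$.
\end{itemize}
The lengths of the edges in the drawing need not be related to $c$ in any way. Note that $G$ is connected because $x$ is cut-feasible.

\subsection{Construction of the Instance \boldmath $P$}\label{sec:constr}

For an edge $e$ and an end $v$ of $e$, the \emph{half-edge} $(v,e)$ is the closed segment from $p_v$ to the midpoint of $e$.
Two half-edges $(u,e)$ and $(v,f)$ with $u\ne v$ and $e\ne f$ are disjoint.
We scale the drawing so that all such pairs have distance at least $2D$ and every half-edge has length at least $3D$.

Let $\kappa$ be the smallest distance between the unit direction vectors of two edges leaving a common vertex. We have $0<\kappa\le2$. Define
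\begin{equation}\label{eq:tau}
\tau:=\min\left\{D,\ \frac{\eps}{4|E|+x(E)+9}\right\}.
\end{equation}
On each half-edge $(v,e)$ we mark two points (Figure~\ref{fig:stars}). The point $a_{v,e}$ has distance $\tau$ from $p_v$, and the point $b_{v,e}$ has distance $(c(e)+\tau)/2$ from the midpoint of~$e$.
The segment $\sigma_{v,e}:=[a_{v,e},b_{v,e}]$ is called an \emph{arm}. It has length at least $D$.
The \emph{star} of $v$ is the union $S_v$ of the segments $[p_v,b_{v,e}]$ over all edges $e$ incident to $v$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\foreach \t in {0,125,235} \draw[line width=2.2pt] (\t:0.3) -- (\t:{\t==0 ? 3.8 : 1.5});
\begin{scope}[shift={(10,0)}]
\foreach \t in {180,55,305} \draw[line width=2.2pt] (\t:0.3) -- (\t:{\t==180 ? 3.8 : 1.5});
\end{scope}
\fill (0,0) circle (0.06); \node[left] at (-0.2,0) {$p_u$};
\fill (10,0) circle (0.06); \node[right] at (10.2,0) {$p_v$};
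\draw[dashed] (3.8,0) -- node[above] {$c(e)+\tau$} (6.2,0);
\node[below] at (0.6,-0.05) {$a_{u,e}$};
\node[below] at (3.8,-0.05) {$b_{u,e}$};
\node[below] at (6.2,-0.05) {$b_{v,e}$};
\node[below] at (9.4,-0.05) {$a_{v,e}$};
\end{tikzpicture}
\caption{The stars of the two ends of an edge $e=\{u,v\}$. Each thick segment is an arm and gets replaced by a necklace.}
\label{fig:stars}
\end{figure}

Let $W$ be the total length of all arms. Choose an integer $k\ge4$ so large that
\begin{equation}\label{eq:beta}
\beta:=\frac Wk\le\frac{\kappa\tau}{4}.
\end{equation}
In particular $\beta\le\tau/2$. For $v\in V$ let $P_v$ consist of $p_v$ and the necklaces $N(\sigma_{v,e},k)$ of all edges $e$ incident to $v$. The geometric instance is
\[
P:=\bigcup_{v\in V}P_v .
\]
Every tour $\Gamma$ of $P$ visits the points $p_v$ in some cyclic order. This order is a tour of~$I$, which we call the tour \emph{induced} by $\Gamma$.

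\subsection{Structural Properties of Tours}

Let $U_v$ be the compact set of all points with distance at most $\beta$ from $S_v$.

\begin{lemma}\label{lem:sep}
For $u\ne v$ we have $\dist(U_u,U_v)\ge c(u,v)$. Moreover, the sets $U(\sigma_{v,e},k)$ are pairwise disjoint, and $U(\sigma_{v,e},k)\subseteq U_v$.
\end{lemma}

\begin{proof}
Consider a segment $[p_u,b_{u,e}]$ of $S_u$ and a segment $[p_v,b_{v,f}]$ of $S_v$.
If $e\ne f$, their distance is at least $2D\ge c(u,v)+\tau$.
If $e=f$, they lie on one line and their distance is exactly $c(u,v)+\tau$.
Hence $\dist(U_u,U_v)\ge c(u,v)+\tau-2\beta\ge c(u,v)$.

Each arm has length at most $W$, so the points of $U(\sigma_{v,e},k)$ have distance less than $\beta$ from $\sigma_{v,e}$. This gives the inclusion, and with it the disjointness for arms of different stars.
Two arms of the same star have distance at least $\kappa\tau/2\ge2\beta$ by Lemma~\ref{lem:rays} and~(\ref{eq:beta}).
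\end{proof}

\begin{lemma}\label{lem:outside}
A polygonal path from $p_u$ to $p_v$ travels a length of at least $c(u,v)$ outside $\bigcup_{z\in V}U_z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sep} the compact sets $U_z$ are pairwise disjoint. Set $z_0:=u$.
As long as $z_i\ne v$, follow the path from its last point in $U_{z_i}$ to the next point that lies in some set $U_z$, and set $z_{i+1}:=z$.
The vertices $z_0,z_1,\dots$ are distinct, so the process stops with $z_l=v$ for some $l$.
The $l$ subpaths that we have followed do not overlap, and apart from their ends they avoid all sets $U_z$.
By Lemma~\ref{lem:sep} and the triangle inequality their total length is at least $\sum_{i<l}c(z_i,z_{i+1})\ge c(u,v)$.
\end{proof}

\begin{theorem}\label{thm:transfer}
The instance $P$ has the following two properties.
\begin{enumerate}
\item[\rm(i)] $\LP(P)\le3W+c(x)+\eps$.
\item[\rm(ii)] A tour $\Gamma$ of $P$ that induces the tour $H$ of $I$ has length at least $4W+c(H)-\eps$.
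\end{enumerate}
\end{theorem}

\begin{proof}
(i) We define a vector $y$ on the pairs of points of $P$. It has value $1$ on each piece of each necklace and value $2$ on each pair $\{p_v,a_{v,e}\}$. For each edge $e=\{u,v\}$ of $G$ it has value $x_e$ on the pair $\{b_{u,e},b_{v,e}\}$. All other values are~$0$.

Let $\emptyset\ne S\subsetneq P$. If $S$ separates two points of one necklace, then $y(\delta(S))\ge2$ by Lemma~\ref{lem:neckLP}.
If $S$ splits no necklace but splits some set $P_v$, then $\delta(S)$ contains a pair $\{p_v,a_{v,e}\}$.
In the remaining case $S=\bigcup_{v\in T}P_v$ for some $\emptyset\ne T\subsetneq V$, and $y(\delta(S))=x(\delta(T))\ge2$.
So $y$ is cut-feasible. There are $2|E|$ arms. By Lemma~\ref{lem:pars}, Lemma~\ref{lem:neckLP}, and~(\ref{eq:tau}) we get
\[
\LP(P)\le(3W+3\beta)+4|E|\tau+\bigl(c(x)+\tau\,x(E)\bigr)\le3W+c(x)+\eps .
\]

(ii) By Theorem~\ref{thm:neck} and Lemma~\ref{lem:sep}, the length of $\Gamma$ inside $\bigcup_zU_z$ is at least $4W-18\beta$, and $18\beta\le9\tau\le\eps$.
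Now cut $\Gamma$ at its vertices $p_v$ into $|V|$ paths and apply Lemma~\ref{lem:outside} to each of them. This shows that the length of $\Gamma$ outside $\bigcup_zU_z$ is at least $c(H)$.
\end{proof}

When we subtract $\frac43$ times the first bound from the second, the term $W$ disappears.

\begin{corollary}\label{cor:surplus}
We have $\ \OPT(P)-\tfrac43\LP(P)\ \ge\ \OPT(I)-\tfrac43\,c(x)-\tfrac73\,\eps$. \qed
\end{corollary}

\subsection{The Integrality Ratio in Space and in the Plane}

\begin{theorem}\label{thm:space}
Let $X$ be $\R^d$ with $d\ge3$ and any norm, for example Euclidean $\R^3$. The following statements are equivalent.
\begin{enumerate}
\item[\rm(a)] Every metric instance $I$ satisfies $\OPT(I)\le\frac43\LP(I)$.
\item[\rm(b)] Every instance $P\subset X$ satisfies $\OPT(P)\le\frac43\LP(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (b) is a special case of (a). Suppose that (a) fails for an instance $I$ with vertices $1,\dots,n$, and let $x$ be an optimum solution of its subtour LP.
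Any four of the points $p_i:=(i,i^2,i^3,0,\dots,0)$ are affinely independent, and no three lie on a line. Hence these points give a drawing of the complete graph in $X$.
Choose $\eps>0$ with $\frac73\eps<\OPT(I)-\frac43\LP(I)$. By Corollary~\ref{cor:surplus} the resulting instance $P$ violates~(b).
\end{proof}

By a \emph{planar instance} we mean the shortest path metric on the vertex set of a connected simple planar graph with positive edge weights.
To compare point sets in the plane with planar instances we need that crossings in an LP solution can be removed. The proof is the usual uncrossing argument. For the underlying principle of splitting off edges in the plane see Nagamochi and Eades~\cite{NE}.

\begin{lemma}\label{lem:uncross}
For every norm on $\R^2$, the integrality ratio of the finite subsets of $\R^2$ is at most the integrality ratio of the planar instances.
\end{lemma}

\begin{proof}
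Let $P\subset\R^2$ be an instance. Both $\OPT(P)$ and $\LP(P)$ depend continuously on the distances.
We may therefore perturb $P$ so that no three points are collinear, and add a small positive multiple of the Euclidean norm to the given norm.
After this the triangle inequality is strict for any three points that do not lie on a line.

Let $x$ be a cut-feasible vector of minimum cost. Suppose that $x$ is positive on two pairs $\{q_1,q_3\}$ and $\{q_2,q_4\}$ whose segments cross.
For small $t>0$, decrease $x$ by $t$ on these two pairs and increase it by $t$ on $\{q_1,q_2\}$ and $\{q_3,q_4\}$.
The strict triangle inequality at the crossing point shows that the cost decreases.
The only cuts whose value decreases are those that separate $\{q_1,q_2\}$ from $\{q_3,q_4\}$.
Since $x$ is optimum, there is a set $S$ with $q_1,q_2\in S$, $q_3,q_4\notin S$, and $x(\delta(S))=2$.
By symmetry there is a set $T$ with $q_1,q_4\in T$, $q_2,q_3\notin T$, and $x(\delta(T))=2$.
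Now $q_1\in S\cap T$ and $q_3\notin S\cup T$, and the pair $\{q_2,q_4\}$ joins $S\setminus T$ to $T\setminus S$. Thus
\[
4=x(\delta(S))+x(\delta(T))\ge x(\delta(S\cap T))+x(\delta(S\cup T))+2x_{\{q_2,q_4\}}>4,
\]
a contradiction.

Hence the pairs on which $x$ is positive form a connected planar graph. Weight each of its edges by its length and let $I$ be the resulting planar instance.
The distances in $I$ are at least those in $P$, with equality on the edges of the graph.
So $\OPT(I)\ge\OPT(P)$, and $\LP(I)\le\LP(P)$ by Lemma~\ref{lem:pars}.
\end{proof}

\begin{theorem}\label{thm:plane}
Let $X$ be $\R^2$ with any norm, for example the Euclidean plane. The following statements are equivalent.
\begin{enumerate}
\item[\rm(a)] Every planar instance $I$ satisfies $\OPT(I)\le\frac43\LP(I)$.
\item[\rm(b)] Every instance $P\subset X$ satisfies $\OPT(P)\le\frac43\LP(P)$.
\end{enumerate}
\end{theorem}

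\begin{proof}
By Lemma~\ref{lem:uncross}, (a) implies (b). Suppose that (a) fails for an instance $I$ given by a planar graph $G$.
Take an optimum solution of the subtour LP and move the value of each pair onto the edges of a shortest path in $G$ between its two vertices.
This keeps the cost and decreases no cut. We obtain a cut-feasible vector $x$ that vanishes outside $E(G)$ and has cost $\LP(I)$.
By F\'ary's theorem~\cite{Far}, every simple planar graph has a crossing-free straight-line drawing in $\R^2$.
For sufficiently small $\eps$, Corollary~\ref{cor:surplus} now gives an instance $P$ that violates~(b).
\end{proof}

\begin{corollary}
The \textsc{Euclidean TSP} in the plane has integrality ratio exactly $4/3$ if and only if the \textsc{Rectilinear TSP} in the plane has.
If the \textsc{Euclidean TSP} in $\R^3$ has integrality ratio exactly $4/3$, then so has the TSP in every normed space of dimension at least two. \qed
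\end{corollary}

\section{Algorithmic Results}\label{sec:algo}

From now on $X$ is Euclidean $\R^3$. We scale the metric instance $I$, which has $n$ vertices, so that $D=1$. Then
\begin{equation}\label{eq:range}
2\le\LP(I)\le n .
\end{equation}
The upper bound holds because a solution of the subtour LP has total value $n$. For the lower bound take a vertex $u$ that has distance~$1$ from another vertex and put $S_t:=\{z:c(u,z)\le t\}$. Then $c(x)\ge\int_0^1x(\delta(S_t))\,dt\ge2$.

We use the complete graph with the drawing from the proof of Theorem~\ref{thm:space}, and let $x$ be an optimum solution of the subtour LP.
The construction depends on $x$ only through $x(E)=n$, so we need not compute $x$.

\subsection{The Size of the Instance \boldmath $P$}

\begin{lemma}\label{lem:size}
For $0<\eps\le1$ the instance $P$ can be chosen such that $W=O(n^{11})$ and $|P|\le(n/\eps)^{O(1)}$.
\end{lemma}

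\begin{proof}
After doubling the drawing, all endpoints of half-edges are integer points with coordinates $O(n^3)$.
The distance between two disjoint half-edges equals the distance between two endpoints, or between an endpoint and the line through the other half-edge, or between the two lines if they are skew.
For integer vectors $a,b,z$ of length $O(n^3)$ these distances have the form
\[
\|z\|,\qquad \frac{\|z\times a\|}{\|a\|},\qquad\text{or}\qquad\frac{|\det(z,a,b)|}{\|a\times b\|}.
\]
Being positive, they are all $\Omega(n^{-6})$.
So an integer scaling factor of size $O(n^6)$ suffices in Section~\ref{sec:constr}. Each of the $O(n^2)$ edges then has length $O(n^9)$, which gives $W=O(n^{11})$.

Two edges at a common vertex have non-parallel integer direction vectors $a,b$ of length $O(n^3)$. The distance between the corresponding unit vectors is at least $\|a\times b\|/(\|a\|\,\|b\|)$, so $\kappa=\Omega(n^{-6})$.
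Since $\tau=\Omega(\eps/n^2)$, condition~(\ref{eq:beta}) holds for some $k=O(n^{19}/\eps)$. Finally $|P|=O(n^2k^4)$.
\end{proof}

\begin{corollary}
If a metric instance with $n$ vertices has integrality ratio $\frac43+\alpha$ with $\alpha>0$, then some set of $(n/\alpha)^{O(1)}$ points in Euclidean $\R^3$ has integrality ratio at least $\frac43+\Omega(\alpha\,n^{-11})$.
\end{corollary}

\begin{proof}
Take $\eps:=3\alpha/7$, which is less than~$1$ by Wolsey's bound. By~(\ref{eq:range}) and Corollary~\ref{cor:surplus} we have $\OPT(P)-\frac43\LP(P)\ge2\alpha-\alpha=\alpha$.
By Theorem~\ref{thm:transfer} and Lemma~\ref{lem:size} we have $\LP(P)=O(n^{11})$.
\end{proof}

\subsection{Computing Tours Within \boldmath $4/3$ of the Subtour LP}

A \emph{$4/3$-scheme} for a class of instances is an algorithm that gets an instance $I$ of the class and a rational number $0<\eps\le1$ and returns a tour of length at most $(\frac43+\eps)\LP(I)$. Its runtime must be polynomial in the input size and in $1/\eps$.
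Every polynomial time algorithm that returns a tour of length at most $\frac43\LP(I)$ is such a scheme.

\begin{theorem}\label{thm:algo}
There is a $4/3$-scheme for the \textsc{Metric TSP} with rational distances if and only if there is one for the \textsc{Euclidean TSP} on subsets of $\Z^3$.
\end{theorem}

\begin{proof}
Given a subset of $\Z^3$, round all distances up to multiples of $\eps$. This preserves the triangle inequality and increases each distance by a factor of at most $1+\eps$. Hence a scheme for the \textsc{Metric TSP} yields one for subsets of $\Z^3$.

Conversely, let a metric instance $I$ and $\eps$ be given, and let $P$ be as in Lemma~\ref{lem:size}.
Each coordinate of a point of $P$ arises from the input by a bounded number of arithmetic operations and square roots, and all divisors are at least inverse polynomial in $n/\eps$.
So in polynomial time we can compute a set $P'$ of distinct rational points with a common denominator by moving each point of $P$ by at most $\eps/|P|$.
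This changes the length of every tour and the cost of every solution of the subtour LP by at most $2\eps$. Theorem~\ref{thm:transfer}(i) gives
\[
\LP(P')\le3W+\LP(I)+3\eps=O(n^{11}).
\]
Scale $P'$ to integer coordinates and run the Euclidean scheme with an accuracy $\eps'=\Theta(\eps n^{-11})$ for which $\eps'\LP(P')\le\eps$.
This takes polynomial time. Viewed as a tour of $P$, the result has length at most
\[
\tfrac43\LP(P')+\eps+2\eps\ \le\ 4W+\tfrac43\LP(I)+7\eps .
\]
By Theorem~\ref{thm:transfer}(ii) and~(\ref{eq:range}), the tour $H$ of $I$ that it induces satisfies
\[
c(H)\le\tfrac43\LP(I)+8\eps\le\left(\tfrac43+4\eps\right)\LP(I).
\]
Starting with $\eps/4$ in place of $\eps$ completes the proof.
\end{proof}

The known approximation schemes for the \textsc{Euclidean TSP}, such as~\cite{Aro}, do not help here. The proof needs an accuracy that is inverse polynomial in the number of points, and their runtime is not polynomial in the inverse of the accuracy.
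Thus a constructive proof of the $4/3$ bound for points in $\R^3$, with polynomial runtime, would at once give a $(\frac43+\eps)$-approximation algorithm for the \textsc{Metric TSP}.

\end{document}
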